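\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\allowdisplaybreaks \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcomm{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{Upscaling of screw dislocations with annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
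The many-particle limit of the gradient flow of screw dislocations of both signs, which annihilate when they collide, is studied in a planar Lipschitz domain under a prescribed external strain, until the boundary is reached, and in the whole plane for all times.
For random initial positions, every limit is shown to solve the Groma--Balogh transport system with a sink, and to satisfy an entropy inequality which makes the sink absolutely continuous in space and time.
As a consequence, the equation of E and of Chapman, Rubinstein, and Schatzman, whose analogue is the correct limit on the line, is not the limit in two dimensions: with probability one, convergence to it fails when regions of opposite sign are driven against each other.
\end{abstract}

\section{Introduction}

The plastic deformation of a metal is carried by the motion of dislocations, the line defects of its crystal lattice (see \cite{HL}). Parallel screw dislocations repel each other if they have the same orientation. If they have opposite orientations they attract each other, and the perfect lattice is restored when they meet. Vortices in superconductors behave in the same way, and the two are governed by the same system of ordinary differential equations: see \cite{CG,BFLM,HM} for dislocations, and \cite{SBO,Se07} for its derivation, collisions included, from the Ginzburg--Landau heat flow.

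A specimen contains a very large number of defects, and one would like to replace this system by an equation for their density. For defects of a single sign this has been achieved (see \cite{LZ,KS,Du,Se20}). For two signs there are two competing continuum descriptions. In the one of E \cite{E} and of Chapman, Rubinstein, and Schatzman \cite{CRS}, opposite defects cancel instantly, so that only the signed density $\kappa$ matters. In the absence of screening it reads
\begin{equation}\label{CRS}
\partial_t\kappa+\dive(|\kappa|\nabla U)=0,\qquad \Delta U=2\pi\kappa,
\end{equation}
and it has been analysed in \cite{MZ,AMS}. In the one of Groma and Balogh \cite{GB}, two densities coexist and are transported in opposite directions. On the line, van Meurs, Peletier, and Po\v{z}\'ar \cite{vMPP} proved that the particle system with annihilation converges to the analogue of \eqref{CRS}. Whether it converges to \eqref{CRS} in two dimensions has, to our knowledge, remained open. We show that the answer is negative.

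\smallskip

We adopt the setting of Lucardesi, Morandotti, Scala, and Zucco \cite{LMSZ1,LMSZ2}, with signs added. The cross section of the crystal is a bounded connected open set $\Om\subset\R^2$ with Lipschitz boundary. There are initially $n=n_++n_-$ dislocations, with signs $b_i=1$ for $i\le n_+$ and $b_i=-1$ for $i>n_+$. The tangential strain on $\partial\Om$ is prescribed to be $nf_n$, where
\[
f_n\in H^{-1/2}(\partial\Om),\qquad \langle f_n,1\rangle=2\pi\frac{n_+-n_-}{n},\qquad f_n\rightharpoonup f\ \text{ weakly in }H^{-1/2}(\partial\Om).
\]
The labels that survive at a later time form a set $I$, obtained from $\{1,\dots,n\}$ by deleting equally many labels of each sign. To a configuration $X=(a_i)_{i\in I}\in\Om^I$ we associate
\[
\mu_X^\pm\coloneqq\frac1n\sum_{i\in I,\ b_i=\pm1}\delta_{a_i},\qquad \kappa_X\coloneqq\mu_X^+-\mu_X^-,\qquad \phi_X(x)\coloneqq\int\log|x-y|\,\de\kappa_X(y),
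\]
and the harmonic function $w_X\in H^1(\Om)$ with zero average such that $\partial_\nu w_X=f_n-\partial_\nu\phi_X$ on $\partial\Om$. The strain field is $n\nabla(\phi_X+w_X)$ rotated by a right angle. Its \emph{renormalized energy}, divided by $n^2$, is (compare \cite[Section~2]{LMSZ2})
\begin{gather}
\cF^n(X)\coloneqq-\frac{\pi}{n^2}\sum_{i\ne j}b_ib_j\log|a_i-a_j|+\cR^n(X),\notag\\
\cR^n(X)\coloneqq\frac12\int_\Om|\nabla w_X|^2\,\de x+\langle f_n,\phi_X\rangle-\frac12\langle\partial_\nu\phi_X,\phi_X\rangle.\label{R}
\end{gather}
The dislocations follow the gradient flow $\dot a_i=-\frac{n}{2\pi}\nabla_{a_i}\cF^n$, that is (see Lemma~\ref{lem:grad}),
\begin{equation}\label{ODE}
\dot a_i=V_i(X)\coloneqq\frac{b_i}{n}\sum_{j\in I\setminus\{i\}}b_jK(a_i-a_j)+b_i\nabla w_X(a_i),\qquad K(z)\coloneqq\frac{z}{|z|^2}.
\end{equation}
When two dislocations of opposite sign collide, both are deleted and the flow is restarted. We stop the evolution at the first time $\tau_n\in(0,+\infty]$ at which a dislocation is at distance $n^{-1/4}$ from $\partial\Om$. We denote by $X_t$ the configuration at time $t$, taken after the deletion if $t$ is a collision time, and by $\mu_t^{n,\pm}$, $\kappa_t^n$, $\phi_t^n$, $w_t^n$ the associated objects. If the collisions occur at the times $t_l$ and at the points $y_l$, the \emph{annihilation measure} is
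\[
\alpha^n\coloneqq\frac1n\sum_l\delta_{(t_l,y_l)}.
\]

The initial positions are random. We fix bounded functions $\rho_0^\pm\ge0$ with compact support in $\Om$ and masses $m_\pm>0$, where $m_++m_-=1$, and we assume that $n_\pm/n\to m_\pm$. We take two independent sequences of independent random points, with densities $\rho_0^+/m_+$ and $\rho_0^-/m_-$, and we place the positive and negative dislocations at the first $n_+$ and $n_-$ of them, respectively. Throughout, $n$ is large enough that the supports of $\rho^\pm_0$ are at distance greater than $n^{-1/4}$ from $\partial\Om$.

\begin{theorem}[Existence]\label{thm:ex}
Almost surely the evolution is well defined on $[0,\tau_n)$: collisions occur one at a time, and each involves exactly two dislocations, of opposite signs. Moreover, there are a deterministic time $T_*>0$ and a deterministic compact set $\Om_*\subset\Om$ such that almost surely, for all large $n$, we have $\tau_n>T_*$ and all dislocations remain in $\Om_*$ during $[0,T_*]$.
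\end{theorem}

Our main result describes the limits as $n\to\infty$. We write $\cS(\rho)\coloneqq\int_\Om(\rho\log\rho-\rho)\,\de x$.

\begin{theorem}[Upscaling]\label{thm:main}
Let $T>0$. Almost surely, every sequence $n\to\infty$ along which $\tau_n>T$ has a subsequence such that
\[
\mu_t^{n,\pm}\wsto\rho_t^\pm\,\de x\ \text{ in }\overline\Om\ \text{ for all }t\in[0,T],\qquad \alpha^n\wsto\alpha\,\de t\,\de x\ \text{ in }[0,T]\times\overline\Om,
\]
where $\rho_t^\pm$ and $\alpha$ are nonnegative integrable \emph{functions} with the following properties.
\begin{itemize}
\item[(i)] The curves $t\mapsto\rho^\pm_t\,\de x$ are weakly-* continuous, start from $\rho_0^\pm\,\de x$, and for all $t\in[0,T]$
\begin{equation}\label{entropy}
\cS(\rho_t^+)+\cS(\rho_t^-)+\int_0^t\!\!\int_\Om\Big(\alpha\log\frac{\alpha}{4\pi}-\alpha\Big)\de x\,\de s\le\cS(\rho_0^+)+\cS(\rho_0^-).
\end{equation}
\item[(ii)] Let $\kappa_t\coloneqq\rho_t^+-\rho_t^-$. There is a weak solution $U_t\in H^1(\Om)$ to
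\begin{equation}\label{Neumann}
\Delta U_t=2\pi\kappa_t\ \text{ in }\Om,\qquad \partial_\nu U_t=f\ \text{ on }\partial\Om,
\end{equation}
the function $(\rho^++\rho^-)|\nabla U|^2$ is integrable in $(0,T)\times\Om$, and in the sense of distributions
\begin{equation}\label{GB}
\partial_t\rho^+ +\dive(\rho^+\nabla U)=-\alpha,\qquad \partial_t\rho^- -\dive(\rho^-\nabla U)=-\alpha.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:plane}
The boundary plays no role in the phenomenon. For the flow in the whole plane, that is, \eqref{ODE} with $w_X=0$, Theorems~\ref{thm:ex} and~\ref{thm:main} and the two corollaries below hold on \emph{every} bounded time interval, with $\nabla U_t=K*\kappa_t$. This is proved at the end of Section~\ref{sec:proofs}.
\end{remark}

\begin{remark}\label{rem:Langevin}
We do not determine $\alpha$, and we do not prove that the limit is unique. We expect that $\alpha=4\pi\rho^+\rho^-$ where $\nabla U\ne0$, which is Langevin's recombination law \cite{La}. Heuristically, a dislocation absorbs those of the other sign at the rate of an area $4\pi/n$ per unit time, and there are $n\rho^\mp$ of them per unit area. Its mean free path is then of order one, so the two families can pass through each other. On the line this is impossible. None of this is used below.
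\end{remark}

By a \emph{bounded weak solution} of \eqref{CRS} on $(0,T)$ we mean a function $\kappa\in L^\infty((0,T)\times\Om)$ which satisfies the first equation in \eqref{CRS} in the sense of distributions, with $U_t$ given by \eqref{Neumann}. No entropy condition is required. Theorem~\ref{thm:main} shows that such a solution can be a limit only if it involves no cancellation wherever the strain is nonzero.

\begin{corollary}\label{cor:rigid}
Let $T\le T_*$ and let $(\rho^\pm,\alpha)$ be a limit as in Theorem~\ref{thm:main}. Assume that $\kappa$ is a bounded weak solution of \eqref{CRS}. Then $\nabla U$ is continuous in $[0,T]\times\Om$, and almost everywhere in $\{\nabla U\ne0\}$ we have $\rho^+\rho^-=0$ and $\alpha=0$.
\end{corollary}

Let $U_0$ solve \eqref{Neumann} with $\kappa_0=\rho_0^+-\rho_0^-$. We say that the initial densities \emph{meet head-on} if some disc $W\subset\Om$ is divided by a $C^1$ arc $\Gamma$ into two Lipschitz domains $W^+$ and $W^-$ such that
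\[
\rho_0^\pm>0=\rho_0^\mp\ \text{ a.e.\ in }W^\pm,\qquad \nabla U_0\cdot\nu_\Gamma>0\ \text{ on }\Gamma,
\]
where $\nu_\Gamma$ is the unit normal pointing into $W^-$. For instance, this holds if $\rho_0^\pm$ are the positive and negative parts of a smooth function $\kappa_0$, and $\nabla\kappa_0\cdot\nabla U_0<0$ at some zero of $\kappa_0$.

\begin{corollary}\label{cor:no}
Assume that the initial densities meet head-on. Then, almost surely, there is no $T>0$ such that a subsequence of $\kappa^n_t\,\de t$ converges in the sense of distributions in $(0,T)\times\Om$ to a bounded weak solution of \eqref{CRS}.
\end{corollary}

The obstruction is not a lack of solutions. Let $\Om$ contain the closure of $B_{\sqrt2R}$, let $f=0$, and let $\rho_0^+$ and $\rho_0^-$ be equal to $1/(2\pi R^2)$ in $B_R$ and in $B_{\sqrt2R}\setminus B_R$, respectively, and to zero elsewhere. Then $\nabla U_0$ vanishes outside $B_{\sqrt2R}$, and $\kappa_t=\kappa_0/(1+t/R^2)$ solves \eqref{CRS}, with cancellation on the circle $\partial B_R$. By Corollary~\ref{cor:no}, the dislocations follow neither this solution nor any other bounded one, not even for a short time.

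Besides \cite{vMPP}, the results closest to Theorem~\ref{thm:main} are the following. Garroni, van Meurs, Peletier, and Scardia \cite{GvMPS} derived the Groma--Balogh system without sink from particles that do not annihilate and whose interaction is regularized on a slowly vanishing scale. They also gave examples of non-convergence built from short dipoles. Van Meurs and Morandotti \cite{vMM} treated annihilation on the line with a regularized attraction, and van Meurs, Peletier, and Slangen \cite{vMPS} treated signed Coulomb charges in the plane with Brownian noise. Here the dynamics is deterministic, the interaction is not regularized, and annihilation takes place at the actual collisions.

We treat the boundary as in the static upscaling result of \cite{LMSZ2}. The domain is enclosed in a \emph{box} $B$, and the boundary terms of the energy are rewritten as a Dirichlet integral over $B\setminus\overline\Om$. This needs no regularity of $\partial\Om$ or of the strain, and it is insensitive to signs. It gives us the bound on the dissipation, the compactness of the strain fields, and also a bound on the rate at which the flow compresses volume in configuration space, which turns out to be $o(n)$. The main step is a count of volumes: each annihilation contributes a factor of at most $4\pi/n$, and this yields \eqref{entropy}. Liouville's theorem was used to exclude collisions of point vortices by D\"urr and Pulvirenti \cite{DP}, entropy bounds were used for signed vortices with noise by Fournier, Hauray, and Mischler \cite{FHM}, and sums over collision histories go back to Lanford \cite{Lan}. The confinement by moments in Lemma~\ref{lem:conf} follows a method used for planar vorticity in \cite{ISG}.

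In Section~\ref{sec:energy} we rewrite the energy and derive the estimates that come from the box. Section~\ref{sec:lemmas} contains the auxiliary lemmas on the evolution, and Section~\ref{sec:proofs} the proofs of Theorems~\ref{thm:ex} and~\ref{thm:main} and of Corollaries~\ref{cor:rigid} and~\ref{cor:no}.

\subsection*{Notation}
The brackets $\langle\cdot,\cdot\rangle$ pair $H^{-1/2}(\partial\Om)$ with $H^{1/2}(\partial\Om)$, and $\nu$ is the outer normal. The disc of radius $r$ centered at the origin is $B_r$. The box $B$ is a fixed disc containing $\overline\Om$, and $A\coloneqq B\setminus\overline\Om$. We set $d_X\coloneqq\min_i\dist(a_i,\partial\Om)$. Sums over $i,j,k$ run over the surviving labels, $\chi_E$ is the characteristic function of $E$, and $\E$ is the expectation. The letter $C$ denotes deterministic constants which may depend on $\Om$, $B$, $\rho_0^\pm$, $\sup_n\|f_n\|_{H^{-1/2}}$, and the time horizon, but not on $n$.

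\section{The renormalized energy}\label{sec:energy}

If $u$ is harmonic in a neighborhood of $\overline A$, Green's formula gives
\begin{equation}\label{green}
\langle\partial_\nu u,\psi\rangle=-\int_A\nabla u\cdot\nabla\psi\,\de x+\int_{\partial B}\psi\,\partial_\nu u\,\de\mathcal H^1\qquad\text{for all }\psi\in H^1(A).
\end{equation}
Since functions in $H^{1/2}(\partial\Om)$ extend boundedly to $H^1(A)$, it follows that
\begin{equation}\label{trace}
\|\partial_\nu u\|_{H^{-1/2}(\partial\Om)}\le C\big(\|\nabla u\|_{L^2(A)}+\|\nabla u\|_{L^\infty(\partial B)}\big).
\end{equation}
As in \cite{LMSZ2}, we use \eqref{green} to rewrite \eqref{R} as
\begin{equation}\label{Rbox}
\cR^n(X)=\frac12\int_\Om|\nabla w_X|^2\,\de x+\frac12\int_A|\nabla\phi_X|^2\,\de x+\langle f_n,\phi_X\rangle-\frac12\int_{\partial B}\phi_X\,\partial_\nu\phi_X\,\de\mathcal H^1.
\end{equation}

\begin{lemma}\label{lem:coer}
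For every $X\in\Om^I$ we have
\begin{equation}\label{coer}
\cR^n(X)\ge\tfrac12\|\nabla w_X\|_{L^2(\Om)}^2+\tfrac14\|\nabla\phi_X\|_{L^2(A)}^2-C.
\end{equation}
If $I\neq\emptyset$, then $\cR^n(X)\le Cd_X^{-2}$ and $|\nabla w_X(a_i)|\le Cd_X^{-2}$ for all $i$.
\end{lemma}
\begin{proof}
The total variation of $\kappa_X$ is at most $1$. Hence $\phi_X$ is bounded in $L^2(B)$, and $\phi_X$ and $\nabla\phi_X$ are bounded on $\partial B$. The last term of \eqref{Rbox} is therefore bounded, and $|\langle f_n,\phi_X\rangle|\le C(1+\|\nabla\phi_X\|_{L^2(A)})$ by the trace theorem in $A$. Young's inequality gives \eqref{coer}.

Next, $|\nabla\phi_X|\le1/d_X$ in $A$, so that $\|\nabla w_X\|_{L^2(\Om)}\le C/d_X$ by \eqref{trace}. The upper bounds follow from \eqref{Rbox} and from the inequality
\begin{equation}\label{mean}
|\nabla u(x)|\le\|\nabla u\|_{L^2(\Om)}/\dist(x,\partial\Om),
\end{equation}
which holds for $u$ harmonic in $\Om$ by the mean value property.
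\end{proof}

\begin{lemma}\label{lem:grad}
The function $\cR^n$ is smooth in $\Om^I$, and $\nabla_{a_i}\cR^n(X)=-\frac{2\pi b_i}{n}\nabla w_X(a_i)$. At configurations of distinct points, the vector field $V=(V_i)_{i\in I}$ satisfies
\begin{equation}\label{div}
|\dive V(X)|\le Cd_X^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Smoothness is clear, since $\phi_X$ depends smoothly on $X$ near $\overline A$. We drop the subscript $X$ and denote by a prime the derivative with respect to the $k$-th coordinate of $a_i$. The function $w'$ is harmonic, with $\partial_\nu w'=-\partial_\nu\phi'$. Applying \eqref{green} twice and letting the radius of the box tend to infinity, we get $\langle\partial_\nu\phi',\phi\rangle=\langle\partial_\nu\phi,\phi'\rangle$. Hence \eqref{R} gives
\[
(\cR^n)'=\int_\Om\nabla w\cdot\nabla w'\,\de x+\langle f_n-\partial_\nu\phi,\phi'\rangle=-\langle\partial_\nu\phi',w\rangle+\langle\partial_\nu w,\phi'\rangle=-\frac{2\pi b_i}{n}\partial_kw(a_i).
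\]
The last equality is obtained by differentiating in $a$ the representation formula
\[
2\pi w(a)=\langle\partial_\nu\log|\cdot-a|,w\rangle-\langle\partial_\nu w,\log|\cdot-a|\rangle.
\]

As for \eqref{div}, the field $K$ is divergence free away from the origin, and the derivative of $\partial_kw(a_i)$ with respect to the $k$-th coordinate of $a_i$ is $\partial_k^2w(a_i)+\partial_kw'(a_i)$. The first terms add up to $\Delta w(a_i)=0$. Since $|\nabla\phi'(x)|\le n^{-1}|x-a_i|^{-2}$, we have $\|\nabla\phi'\|_{L^2(A)}\le C/(nd_X)$. By \eqref{trace} and \eqref{mean}, $|\nabla w'(a_i)|\le C/(nd_X^2)$. Summing over $i$ and $k$ gives \eqref{div}.
\end{proof}

The energy $\cF^n$ tends to $-\infty$ at each annihilation, so we truncate it. The truncation is only a tool, and the dynamics is not modified. For $\delta\in(0,1]$ let
\[
g_\delta(z)\coloneqq-\tfrac12\log(|z|^2+\delta^2),\qquad K_\delta\coloneqq-\nabla g_\delta,\qquad L_\delta\coloneqq K-K_\delta.
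\]
Both $K_\delta(z)=z/(|z|^2+\delta^2)$ and $L_\delta(z)$ are positive multiples of $z$. Moreover $|L_\delta|$ increases with $\delta$, and $\|L_\delta\|_{L^1(\R^2)}=\pi^2\delta$. We define
\begin{gather*}
\cF^n_\delta(X)\coloneqq\pi\iint g_\delta(x-y)\,\de\kappa_X(x)\,\de\kappa_X(y)+\cR^n(X),\\
G_\delta(X)\coloneqq\frac1{n^2}\sum_{i\ne j}|L_\delta(a_i-a_j)|\Big(\sqrt n+\frac1n\sum_{k\ne i,j}\frac1{|a_i-a_k|}\Big),
\end{gather*}
and we split the velocity as $V_i=p_i+q_i$, where
\begin{equation}\label{pq}
p_i\coloneqq b_i(K_\delta*\kappa_X+\nabla w_X)(a_i),\qquad q_i\coloneqq\frac{b_i}n\sum_{j\ne i}b_jL_\delta(a_i-a_j).
\end{equation}

\begin{lemma}\label{lem:trunc}
We have $\cF^n_\delta\ge\cR^n-C$, with $C$ independent of $\delta$. Along any solution of \eqref{ODE} with $d_X>n^{-1/4}$,
\begin{equation}\label{diss}
\frac{\de}{\de t}\cF_\delta^n(X)+\frac{2\pi}n\sum_i|p_i|^2\le CG_\delta(X),\qquad\frac1n\sum_i|q_i|\le G_\delta(X).
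\end{equation}
\end{lemma}
\begin{proof}
From $-\log s=\int_0^\infty(e^{-us}-e^{-u})\,\de u/u$ we get
\[
2\iint g_\delta\,\de\kappa_X\de\kappa_X=\int_0^\infty\iint\big(e^{-u(|x-y|^2+\delta^2)}-e^{-u}\big)\de\kappa_X(x)\,\de\kappa_X(y)\,\frac{\de u}u.
\]
The inner double integral is at least $-Cu$ for $u\le1$. It is at least $-e^{-u}$ for $u\ge1$, because Gaussians are positive definite. This proves the first claim.

By Lemma~\ref{lem:grad}, $\nabla_{a_i}\cF^n_\delta=-\frac{2\pi}np_i$, so that $\frac{\de}{\de t}\cF^n_\delta=-\frac{2\pi}n\sum_i(|p_i|^2+p_i\cdot q_i)$. Here
\[
p_i\cdot q_i=\frac1n\sum_{j\ne i}b_jL_\delta(a_i-a_j)\cdot\Big(\nabla w_X(a_i)+\frac1n\sum_{k\ne i}b_kK_\delta(a_i-a_k)\Big).
\]
The terms with $k=j$ are nonnegative, and $|\nabla w_X(a_i)|\le C\sqrt n$ by Lemma~\ref{lem:coer}. This gives the first inequality in \eqref{diss}. The second is immediate.
\end{proof}

\section{Auxiliary lemmas}\label{sec:lemmas}

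Let $D_I$ be the open set of configurations $X\in\Om^I$ of distinct points with $d_X>n^{-1/4}$. For $X\in D_I$ let $\Phi_t(X)$, $0\le t<t_*(X)$, be the maximal solution of \eqref{ODE} in $D_I$. The empty configuration is understood to stay at rest. By \eqref{div}, the injective map $\Phi_t$ has Jacobian at least $e^{-\gamma_nt}$, where $\gamma_n\coloneqq C\sqrt n$. Hence, for every Borel function $G\ge0$,
\begin{equation}\label{liouville}
\int_{\{t_*>t\}}G(\Phi_t(X))\,\de X\le e^{\gamma_nt}\int_{D_I}G(X)\,\de X.
\end{equation}
The first lemma describes how a solution can cease to exist.

\begin{lemma}\label{lem:stage}
For almost every $X\in D_I$ with $t_*(X)<+\infty$, the solution has a limit $\overline X=(\overline a_i)$ as $t\uparrow t_*$, and one of the following holds:
\begin{itemize}
\item[(a)] $d_{\overline X}=n^{-1/4}$;
\item[(b)] $d_{\overline X}>n^{-1/4}$, and $\overline a_i=\overline a_j$ for exactly one pair $\{i,j\}$. In this case $b_ib_j=-1$ and
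\begin{equation}\label{rate}
\lim_{t\uparrow t_*}\frac{\de}{\de t}|a_i(t)-a_j(t)|^2=-\frac4n.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
We have $V\in L^{3/2}(D_I)$. By \eqref{liouville} with $G=|V|$, almost every trajectory has finite length on bounded time intervals. So the limit $\overline X$ exists, and it lies on $\partial D_I$.

For two different pairs $\{i,j\}\ne\{k,l\}$ let $\varrho\coloneqq|a_i-a_j|+|a_k-a_l|$. This function is comparable to the distance from a subspace of codimension four. Hence $1/\varrho\in L^3(D_I)$ and $|V|/\varrho\in L^1(D_I)$. By \eqref{liouville}, along almost every trajectory $\log\varrho$ has finite variation on bounded time intervals, so that $\varrho(\overline X)>0$.

Thus, if (a) fails, exactly one pair collides. Near $t_*$ the vector $z=a_i-a_j$ satisfies $\dot z=\frac{2b_ib_j}nK(z)+O(1)$, whence $\frac{\de}{\de t}|z|^2\to4b_ib_j/n$. Since $|z|\to0$, this forces $b_ib_j=-1$.
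\end{proof}

A \emph{history} of length $k$ is a list $h=((i_1,j_1),\dots,(i_k,j_k))$ of disjoint pairs of labels with $b_{i_l}=1$ and $b_{j_l}=-1$. Let $I_h$ be the set of the remaining labels. We denote by $S_h$ the set of initial configurations whose first $k$ collisions take place before $\tau_n$ and are those listed in $h$, in this order. We denote by $S_h(t)\subset S_h$ the subset where $t<\tau_n$ and these are exactly the collisions in $[0,t]$. We write $e=(t_l,y_l)_{l\le k}$ for the times and places of the collisions, and
\[
\Lambda_k\coloneqq\{e:0<t_1<\dots<t_k,\ y_l\in\Om\},\qquad \Lambda_k(t)\coloneqq\{e\in\Lambda_k:t_k\le t\}.
\]
The next lemma is the heart of the argument.

\begin{lemma}\label{lem:volume}
For almost every initial configuration $X_0$ the evolution is well defined on $[0,\tau_n)$, and all collisions are as in Lemma~\ref{lem:stage}(b). For every history $h$ of length $k$, every $t\ge0$, and every Borel function $\Theta\ge0$,
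\begin{equation}\label{Ak}
\int_{S_h(t)}\Theta(e,X_t)\,\de X_0\le e^{\gamma_nt}\Big(\frac{4\pi}n\Big)^k\int_{\Lambda_k(t)}\int_{\Om^{I_h}}\Theta(e,Y)\,\de Y\,\de e.
\end{equation}
\end{lemma}
\begin{proof}
We prove by induction on $k$ that
\begin{equation}\label{Bk}
\int_{S_h}\Theta(e,X_{t_k})\,\de X_0\le\Big(\frac{4\pi}n\Big)^k\int_{\Lambda_k}\int_{\Om^{I_h}}e^{\gamma_nt_k}\,\Theta(e,Y)\,\de Y\,\de e.
\end{equation}
For $k=0$, with $t_0=0$, this is trivial. Assume \eqref{Bk} for a history $h$. Then the null set of Lemma~\ref{lem:stage} is reached at time $t_k$ only from a null set of initial data, so the next stage of the evolution is almost everywhere well defined. Moreover, \eqref{Ak} follows by applying \eqref{Bk} to the function
\[
(e,Y)\mapsto\Theta(e,\Phi_{t-t_k}(Y))\,\chi_{\{Y\in D_{I_h},\ 0\le t-t_k<t_*(Y)\}}
\]
and then using \eqref{liouville} for each fixed $e$.

Let now $h'$ be obtained by appending the pair $(i,j)$ to $h$, and write the points of $\Om^{I_h}$ as $(a_i,a_j,Y)$. It suffices to prove \eqref{Bk} for $h'$ when $\Theta\ge0$ is continuous with compact support in $\Lambda_{k+1}\times\Om^{I_{h'}}$. For $X_0\in S_{h'}$, by \eqref{rate}, the set of times $t\in(t_k,t_{k+1})$ at which $|a_i-a_j|<\eps$ is, for small $\eps$, an interval ending at $t_{k+1}$ of length $(1+o(1))n\eps^2/4$. Therefore
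\[
\Theta\big(e,(t_{k+1},y_{k+1}),X_{t_{k+1}}\big)=\lim_{\eps\to0}\frac4{n\eps^2}\int_{t_k}^{t_{k+1}}\Theta\big(e,(t,a_i(t)),Y(t)\big)\chi_{\{|a_i(t)-a_j(t)|<\eps\}}\,\de t.
\]
For $t\in(t_k,t_{k+1})$ we have $X_0\in S_h(t)$. We integrate over $S_{h'}$, and we use Fatou's lemma, Fubini's theorem, and \eqref{Ak} for $h$. The integration in $a_j$ produces a factor of at most $\pi\eps^2$, and we obtain the upper bound
\[
\frac{4\pi}n\Big(\frac{4\pi}n\Big)^k\int_0^\infty e^{\gamma_nt}\int_{\Lambda_k(t)}\int_\Om\int_{\Om^{I_{h'}}}\Theta\big(e,(t,y),Y\big)\,\de Y\,\de y\,\de e\,\de t.
\]
This is \eqref{Bk} for $h'$. Since there are at most $n/2$ collisions, the lemma is proved.
\end{proof}

We draw two consequences. By the first, an event that is sufficiently unlikely for uniformly distributed points is unlikely along the evolution.

\begin{lemma}\label{lem:dom}
For every $T>0$ there is $C_T\ge1$ such that, for all $t\le T$ and every Borel function $G\ge0$ defined on all the sets $\Om^I$,
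\[
\E\big[G(X_t)\chi_{\{t<\tau_n\}}\big]\le C_T^n\max_I\frac1{|\Om^I|}\int_{\Om^I}G\,\de X.
\]
\end{lemma}
\begin{proof}
The density of $X_0$ is at most $M^n$ for some $M$. There are at most $n^{2k}$ histories of length $k$, and $|\Lambda_k(t)|=(t|\Om|)^k/k!$. By \eqref{Ak}, the inequality holds with $C_T^n$ replaced by
\[
M^ne^{\gamma_nT}\sum_{k\le n/2}n^{2k}\frac{(4\pi T|\Om|/n)^k}{k!}|\Om|^{n-2k}\le M^ne^{\gamma_nT}\max\{1,|\Om|\}^ne^{4\pi T|\Om|n}.\qedhere
\]
\end{proof}

The second consequence is the dual form of \eqref{entropy}.

\begin{lemma}\label{lem:entropy}
Let $t>0$, $\varphi^\pm\in C(\overline\Om)$, and $\psi\in C([0,t]\times\overline\Om)$. Set
\begin{gather*}
Z_n\coloneqq\int\varphi^+\de\mu_t^{n,+}+\int\varphi^-\de\mu_t^{n,-}+\int_{[0,t]\times\Om}\psi\,\de\alpha^n,\\
J_\pm\coloneqq\int_\Om e^{\varphi^\pm}\de x,\qquad J_0\coloneqq4\pi\int_0^t\!\!\int_\Om e^\psi\,\de x\,\de s.
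\end{gather*}
Almost surely, along the integers $n$ such that $\tau_n>t$,
\[
\limsup_{n\to\infty}Z_n\le J_++J_-+J_0+\cS(\rho_0^+)+\cS(\rho_0^-).
\]
\end{lemma}
\begin{proof}
Let $P_n$ be the density of $X_0$. The number of histories of length $k$ is $\frac{n_+!}{(n_+-k)!}\frac{n_-!}{(n_--k)!}$. The function $e^{nZ_n}$ is a product over the surviving dislocations and over the collisions. Hence \eqref{Ak} gives
\begin{align*}
\E\Big[\frac{e^{nZ_n}}{P_n(X_0)}\chi_{\{t<\tau_n\}}\Big]
&\le e^{\gamma_nt}\sum_k\frac{n_+!\,n_-!}{(n_+-k)!\,(n_--k)!}\,\frac{(J_0/n)^k}{k!}\,J_+^{n_+-k}J_-^{n_--k}\\
&=e^{\gamma_nt}\frac{n_+!\,n_-!}{n^n}\sum_k\frac{(nJ_+)^{n_+-k}}{(n_+-k)!}\frac{(nJ_-)^{n_--k}}{(n_--k)!}\frac{(nJ_0)^k}{k!}\\
&\le e^{\gamma_nt}\frac{n_+!\,n_-!}{n^n}\,e^{n(J_++J_-+J_0)}.
\end{align*}
By Markov's inequality and the Borel--Cantelli lemma, almost surely the random variable in brackets is at most $n^2$ times the right-hand side for all large $n$. We take logarithms and divide by $n$. Since $\gamma_n/n\to0$, the claim follows from Stirling's formula and the strong law of large numbers, which give
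\[
\frac1n\log\frac{n_+!\,n_-!}{n^n}\to\sum_\pm m_\pm\log m_\pm-1,\qquad\frac1n\log P_n(X_0)\to\sum_\pm\int_\Om\rho_0^\pm\log\frac{\rho_0^\pm}{m_\pm}\,\de x.\qedhere
\]
\end{proof}

We now combine Lemma~\ref{lem:dom} with the estimates of Section~\ref{sec:energy}. Given $T$, from now on $p_i$ and $q_i$ are defined by \eqref{pq} with
\[
\delta=\delta_n\coloneqq(4C_T)^{-n}.
\]

\begin{lemma}\label{lem:diss}
Let $T>0$. Almost surely, for all large $n$,
\[
\sup_{t\le T,\ t<\tau_n}\big(\|\nabla w_t^n\|^2_{L^2(\Om)}+\|\nabla\phi_t^n\|^2_{L^2(A)}\big)+\int_0^{T\wedge\tau_n}\frac1n\sum_i|p_i|^2\,\de t\le C,
\]
and $\int_0^{T\wedge\tau_n}\frac1n\sum_i|q_i|\,\de t\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
The average of $G_\delta$ over $\Om^I$ is at most $C\sqrt n\,\delta$, as one sees by integrating first in $a_j$ and $a_k$. By Lemma~\ref{lem:dom},
\[
\E\int_0^{T\wedge\tau_n}G_{\delta_n}(X_t)\,\de t\le C\sqrt n\,4^{-n}.
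\]
The right-hand side is summable, so the integral tends to zero almost surely. By \eqref{diss}, this proves the claim on the $q_i$.

The function $\cF^n_{\delta}$ is continuous in each $\Om^I$ and depends on $X$ only through $\kappa_X$, which does not change when a colliding pair is deleted. Thus $t\mapsto\cF^n_{\delta}(X_t)$ is continuous, and \eqref{diss} can be integrated across the collisions. In view of Lemmas~\ref{lem:coer} and~\ref{lem:trunc}, it remains to bound the initial value. Since $d_{X_0}$ is bounded away from zero, and $g_\delta\ge-C$ on bounded sets,
\[
\cF^n_{\delta_n}(X_0)\le C+\frac\pi n\log\frac1{\delta_n}+\frac\pi{n^2}\sum_{i\ne j,\ b_i=b_j}\log^+\frac1{|a_i(0)-a_j(0)|}.
\]
The second term equals $\pi\log(4C_T)$. For the third we use the strong law for $U$-statistics \cite[Section~5.4]{Serf}: if $\xi_i$ are independent and identically distributed and $H$ is symmetric with $\E|H(\xi_1,\xi_2)|<\infty$, then the average of $H(\xi_i,\xi_j)$ over $i<j\le m$ tends almost surely to $\E H(\xi_1,\xi_2)$. As $\rho_0^\pm$ are bounded, the third term has a finite deterministic limit.
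\end{proof}

The next lemma shows that most dislocations, most of the time, are hardly affected by their close neighbors. For $\eta\in(0,1]$ we set
\[
h_i^\eta\coloneqq\frac1n\sum_{j\ne i}|L_\eta(a_i-a_j)|.
\]

\begin{lemma}\label{lem:near}
Let $T>0$. Almost surely,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\int_0^{T\wedge\tau_n}\frac1n\sum_i\min\{h_i^\eta,1\}\,\de t=0.
\]
\end{lemma}
\begin{proof}
Fix $\eps\in(0,1)$, and call $X\in\Om^I$ \emph{bad} if $h_i^\eta>\eps$ for at least $\eps n$ labels $i$. Suppose for a moment that the $a_i$ are independent and uniformly distributed in $\Om$. Split $h_i^\eta=h_i^<+h_i^>$ according to whether $j<i$ or $j>i$. Conditionally on $(a_j)_{j<i}$, the expectation of $h_i^<$ is at most $\pi^2\eta/|\Om|$. So the conditional probability that $h_i^<>\eps/2$ is at most $\theta\coloneqq2\pi^2\eta/(\eps|\Om|)$. By successive conditioning, the probability that this happens for all the labels of a given set of size $s$ is at most $\theta^s$. The same holds for $h_i^>$, by reversing the order. If $\theta\le1$, the probability of being bad is therefore at most $2\cdot2^n\theta^{\eps n/2}$.

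We choose $\eta$ so small that this is at most $2(2C_T)^{-n}$. By Lemma~\ref{lem:dom}, the expected measure of the set of times in $[0,T\wedge\tau_n)$ at which $X_t$ is bad is at most $2T2^{-n}$. Hence this measure tends to zero almost surely. At the other times the integrand is at most $2\eps$. Since $h_i^\eta$ increases with $\eta$, we conclude by letting $\eps\to0$ along a sequence.
\end{proof}

Finally, we show that no dislocation can reach the boundary in a short time.

\begin{lemma}\label{lem:conf}
Let $\Om_*\subset\Om$ be compact, and let $\varphi\colon\R^2\to[0,1]$ be a smooth function which vanishes on the supports of $\rho_0^\pm$ and equals $1$ outside $\Om_*$. There is a constant $\Lambda$ such that almost surely, for all large $n$,
\[
\max_i\varphi(a_i(t))\le\Lambda\sqrt t\qquad\text{for all }t<1\wedge\tau_n.
\]
\end{lemma}
\begin{proof}
Let $M_k(t)\coloneqq\frac1n\sum_i\varphi(a_i(t))^k$. We have $M_0\le1$ and $M_k(0)=0$ for $k\ge1$, and $M_k$ does not increase at collisions. Between collisions, since $K$ is odd,
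\[
\dot M_k=\frac1{2n^2}\sum_{i\ne j}b_ib_j\big(\nabla\varphi^k(a_i)-\nabla\varphi^k(a_j)\big)\cdot K(a_i-a_j)+\frac1n\sum_ib_i\nabla\varphi^k(a_i)\cdot\nabla w_t^n(a_i).
\]
By Lemma~\ref{lem:diss} with $T=1$ and by \eqref{mean}, $|\nabla w_t^n|\le C$ on the support of $\nabla\varphi$. Moreover, with $C$ depending on $\varphi$ but not on $k$,
\[
|\nabla\varphi^k(x)-\nabla\varphi^k(y)|\le Ck|x-y|\Big(\varphi(y)^{k-1}+\sum_{l=0}^{k-2}\varphi(x)^l\varphi(y)^{k-2-l}\Big).
\]
Hence
\begin{equation}\label{moments}
\dot M_k\le Ck\Big(M_{k-1}+\sum_{l=0}^{k-2}M_lM_{k-2-l}\Big).
\end{equation}
We claim that $M_k(t)\le(\Lambda\sqrt t)^k/(k+1)^2$ for a suitable $\Lambda\ge1$. This holds for $k=0$. Suppose that it holds for all indices less than $k$. Since $\sum_{l=0}^{k-2}(l+1)^{-2}(k-1-l)^{-2}\le Ck^{-2}$ and $t\le1$, integrating \eqref{moments} gives $M_k(t)\le C'k^{-2}\Lambda^{k-1}t^{k/2}$, with $C'$ independent of $k$ and $\Lambda$. So the claim holds if $\Lambda\ge4C'$. To conclude, we let $k\to\infty$ in the inequality $\max_i\varphi(a_i)\le(nM_k)^{1/k}$.
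\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The law of $X_0$ is absolutely continuous, so the first claim follows from Lemma~\ref{lem:volume}. Let $\Om_*$, $\varphi$, and $\Lambda\ge1$ be as in Lemma~\ref{lem:conf}, and set $T_*\coloneqq(2\Lambda)^{-2}$. For $t\le T_*$ and $t<\tau_n$ we have $\varphi(a_i(t))\le1/2$, hence $a_i(t)\in\Om_*$. As soon as $n^{-1/4}<\dist(\Om_*,\partial\Om)$, this implies $\tau_n>T_*$.
\end{proof}

We fix $T>0$ and let $Q$ consist of $T$ and of the rational numbers in $(0,T)$. We work on the event of probability one on which:
\begin{itemize}
\item $\mu_0^{n,\pm}\wsto\rho_0^\pm\,\de x$;
\item the conclusions of Lemmas~\ref{lem:diss} and~\ref{lem:near} hold;
\item the conclusion of Lemma~\ref{lem:entropy} holds for all $t\in Q$ and all $\varphi^\pm,\psi$ in countable dense subsets of $C(\overline\Om)$ and $C([0,T]\times\overline\Om)$ containing $0$.
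\end{itemize}
We consider a sequence $n\to\infty$ with $\tau_n>T$, we restrict $\alpha^n$ to $[0,T]\times\Om$, and we do not relabel subsequences. For $\varphi\in C^1([0,T]\times\R^2)$ and $0\le s\le t\le T$, the definition of the evolution gives
\begin{multline}\label{balance}
\int\varphi(t,\cdot)\,\de\mu_t^{n,\pm}-\int\varphi(s,\cdot)\,\de\mu_s^{n,\pm}+\int_{(s,t]\times\Om}\varphi\,\de\alpha^n\\
=\int_s^t\frac1n\sum_{b_i=\pm1}\big(\partial_t\varphi(r,a_i)+\nabla\varphi(r,a_i)\cdot(p_i+q_i)\big)\,\de r.
\end{multline}

\begin{proposition}[Compactness and entropy inequality]\label{prop:comp}
Along a subsequence, the convergences in Theorem~\ref{thm:main} and its assertion (i) hold. Moreover, for every $t\in[0,T]$ the functions $w_t^n$ converge weakly in $H^1(\Om)$ to a harmonic function $w_t$, the map $t\mapsto w_t$ is weakly continuous, and \eqref{Neumann} has a solution $U_t\in H^1(\Om)$ with $\nabla U_t=K*\kappa_t+\nabla w_t$.
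\end{proposition}
\begin{proof}
\textbf{\emph{Step 1.}} Let $\lambda_t^{n,\pm}\coloneqq\mu_t^{n,\pm}+\alpha^n([0,t]\times\cdot\,)$. By \eqref{balance} and Lemma~\ref{lem:diss}, for $\varphi\in C^1(\R^2)$,
\[
\Big|\int\varphi\,\de(\lambda_t^{n,\pm}-\lambda_s^{n,\pm})\Big|\le\|\nabla\varphi\|_\infty\big(C|t-s|^{1/2}+o(1)\big),
\]
where $o(1)$ is uniform in $s$ and $t$. By the Arzel\`a--Ascoli argument, along a subsequence $\lambda_t^{n,\pm}$ converges weakly-* for every $t$, and the limit is continuous in $t$. We may also assume that $\alpha^n\wsto\overline\alpha$ in $[0,T]\times\overline\Om$.

We recall the following duality formula. For finite nonnegative measures $\lambda$ and $\sigma$ on a compact metric space,
\begin{equation}\label{dual}
\sup_{\varphi\text{ continuous}}\Big(\int\varphi\,\de\lambda-\int e^\varphi\,\de\sigma\Big)=
\begin{cases}\int(\rho\log\rho-\rho)\,\de\sigma&\text{if }\lambda=\rho\sigma,\\+\infty&\text{if }\lambda\not\ll\sigma.\end{cases}
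\end{equation}
Lemma~\ref{lem:entropy} with $t=T$ and $\varphi^\pm=0$ shows that the supremum is finite for $\lambda=\overline\alpha$ and $\sigma=4\pi\,\de t\,\de x$. Thus $\overline\alpha=\alpha\,\de t\,\de x$. In particular $\overline\alpha$ does not charge time slices. Hence, for every $t$, the restrictions of $\alpha^n$ to $[0,t]\times\Om$ converge, and so $\mu_t^{n,\pm}$ converges to a measure $\mu_t^\pm$ which is continuous in $t$. Passing to the limit in Lemma~\ref{lem:entropy}, we get
\[
\sum_\pm\Big(\int\varphi^\pm\de\mu_t^\pm-\int_\Om e^{\varphi^\pm}\de x\Big)+\int_0^t\!\!\int_\Om(\psi\alpha-4\pi e^\psi)\,\de x\,\de s\le\cS(\rho_0^+)+\cS(\rho_0^-).
\]
By continuity this holds for all $t\in[0,T]$ and all continuous $\varphi^\pm$ and $\psi$. Taking the supremum and using \eqref{dual}, we find that $\mu_t^\pm=\rho_t^\pm\,\de x$ and that \eqref{entropy} holds.

\textbf{\emph{Step 2.}} For each $\eta>0$ we have $K_\eta*\kappa_t^n\to K_\eta*\kappa_t$ uniformly in $B$. Since $\|L_\eta\|_{L^1}=\pi^2\eta$, it follows that $K*\kappa_t^n\to K*\kappa_t$ in $L^1(B)$. For $\psi\in C^\infty(\R^2)$, the definition of $w_t^n$ gives
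\[
\int_\Om(K*\kappa_t^n+\nabla w_t^n)\cdot\nabla\psi\,\de x=\langle f_n,\psi\rangle-2\pi\int\psi\,\de\kappa_t^n.
\]
By Lemma~\ref{lem:diss}, $w_t^n$ is bounded in $H^1(\Om)$, uniformly in $t$. Any weak limit point $w_t$ is harmonic, has zero average, and satisfies
\begin{equation}\label{weakN}
\int_\Om(K*\kappa_t+\nabla w_t)\cdot\nabla\psi\,\de x=\langle f,\psi\rangle-2\pi\int_\Om\psi\,\kappa_t\,\de x.
\end{equation}
This identity determines $w_t$. Hence the whole sequence converges, and the same argument shows that $t\mapsto w_t$ is weakly continuous. By \eqref{entropy}, $\kappa_t\in L\log L$, which embeds in $H^{-1}(B)$ by Trudinger's inequality. Therefore $U_t\coloneqq\log|\cdot|*\kappa_t+w_t$ belongs to $H^1(\Om)$, and \eqref{weakN} is the weak form of \eqref{Neumann}.
\end{proof}

\begin{proposition}[Transport equations]\label{prop:flux}
The limit in Proposition~\ref{prop:comp} satisfies $\int_0^T\!\int_\Om(\rho^++\rho^-)|\nabla U|^2\,\de x\,\de t\le C$ and solves \eqref{GB}.
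\end{proposition}
\begin{proof}
Let $\Xi(t,x,p)$ be a bounded continuous function on $[0,T]\times\Om\times\R^2$ which is uniformly Lipschitz in $p$ and vanishes for $x$ outside a compact subset of $\Om$. We claim that
\begin{equation}\label{young}
\lim_{n\to\infty}\int_0^T\frac1n\sum_{b_i=\pm1}\Xi(t,a_i,p_i)\,\de t=\int_0^T\!\!\int_\Om\Xi(t,x,\pm\nabla U_t)\,\rho_t^\pm\,\de x\,\de t.
\end{equation}
Let $v_t^{n,\eta}\coloneqq K_\eta*\kappa_t^n+\nabla w_t^n$ and $v_t^\eta\coloneqq K_\eta*\kappa_t+\nabla w_t$. For $\delta_n\le\eta$ we have $|K_{\delta_n}-K_\eta|\le|L_\eta|$, so that $|p_i-b_iv_t^{n,\eta}(a_i)|\le h_i^\eta$. By Lemma~\ref{lem:near}, replacing $p_i$ by $b_iv_t^{n,\eta}(a_i)$ in the left-hand side of \eqref{young} causes an error which vanishes as $n\to\infty$ and then $\eta\to0$.

For fixed $\eta$ and $t$ we have $v_t^{n,\eta}\to v_t^\eta$ locally uniformly in $\Om$, because the $w_t^n$ are harmonic. By dominated convergence, the modified left-hand side tends to $\int_0^T\!\int_\Om\Xi(t,x,\pm v_t^\eta)\rho_t^\pm\,\de x\,\de t$. Finally, $\|v_t^\eta-\nabla U_t\|_{L^1(\Om)}\le\pi^2\eta$. Since $\rho^\pm$ is an integrable function, $v^\eta\to\nabla U$ in measure with respect to $\rho^\pm\,\de t\,\de x$, and \eqref{young} follows.

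We first choose $\Xi=\zeta(x)\min\{|p|^2,M\}$, with $\zeta\in C_c(\Om;[0,1])$. Letting $\zeta\uparrow1$ and $M\to\infty$, we deduce the integral bound from Lemma~\ref{lem:diss}. Next, for $\varphi\in C_c^1([0,T)\times\Om)$ we choose $\Xi=\nabla\varphi(t,x)\cdot\Pi_M(p)$, where $\Pi_M$ is the projection onto $\overline B_M$. Since $|p-\Pi_M(p)|\le|p|^2/M$, removing $\Pi_M$ changes both sides of \eqref{young} by at most $C\|\nabla\varphi\|_\infty/M$. Thus \eqref{young} also holds for $\Xi=\nabla\varphi\cdot p$. The contribution of the $q_i$ to \eqref{balance} vanishes in the limit by Lemma~\ref{lem:diss}, and we obtain
\begin{equation}\label{weakGB}
\int_0^T\!\!\int_\Om\big((\partial_t\varphi\pm\nabla\varphi\cdot\nabla U)\rho^\pm-\varphi\,\alpha\big)\,\de x\,\de t+\int_\Om\varphi(0,\cdot)\,\rho_0^\pm\,\de x=0.
\end{equation}
This is \eqref{GB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
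The theorem is the combination of Propositions~\ref{prop:comp} and~\ref{prop:flux}.
\end{proof}

For the corollaries we use the renormalization property of DiPerna and Lions \cite[Section~II.1]{DL}. Let $u\in L^\infty$, $g\in L^1$, and $v\in L^1_tW^{1,1}_{x,\mathrm{loc}}$ satisfy $\partial_tu+\dive(uv)=g$ in an open space-time cylinder. Then, for every $\beta\in C^1(\R)$,
\begin{equation}\label{renorm}
\partial_t\beta(u)+\dive(\beta(u)v)+\big(u\beta'(u)-\beta(u)\big)\dive v=\beta'(u)\,g.
\end{equation}
We apply it to nonnegative $u$, with $\beta_\eps(s)=s/(s+\eps)$ for $s\ge0$. As $\eps\to0$, the functions $\beta_\eps(s)$ and $s\beta_\eps'(s)$ stay in $[0,1]$ and tend to $\chi_{\{s>0\}}$ and to $0$, respectively.

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
The map $t\mapsto\kappa_t$ is bounded in $L^\infty$ and weakly-* continuous, so $K*\kappa_t$ is jointly continuous. So is $\nabla w_t$, by Proposition~\ref{prop:comp}. Hence $v\coloneqq\nabla U$ is continuous in $[0,T]\times\Om$. Moreover $v\in L^\infty_tW^{1,2}_{x,\mathrm{loc}}$ by elliptic regularity, and $\dive v=2\pi\kappa$ is bounded.

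Let $m\coloneqq\min\{\rho^+,\rho^-\}$, so that $\rho^++\rho^-=|\kappa|+2m$. The difference of the two equations in \eqref{GB} is
\[
\partial_t\kappa+\dive\big((|\kappa|+2m)v\big)=0.
\]
Comparing with \eqref{CRS}, we get $\dive(m_tv_t)=0$ in $\Om$ for almost every $t$. By Theorem~\ref{thm:ex}, $m_t$ vanishes outside $\Om_*$. We may therefore test with $\zeta U_t\in C^1_c(\Om)$, where $\zeta=1$ near $\Om_*$, and we find $\int_\Om m_t|v_t|^2\,\de x=0$. Thus $\rho^+\rho^-=0$ almost everywhere in $\{v\ne0\}$.

In particular, $\rho^\pm$ are bounded in any small cylinder contained in $\{v\ne0\}$. There we apply \eqref{renorm} with $u=\rho^\pm$, the field $\pm v$, $g=-\alpha$, and $\beta=\beta_\eps$. The left-hand side stays bounded in the sense of distributions as $\eps\to0$. The right-hand side is nonpositive, and it equals $-\alpha/\eps$ on $\{\rho^\pm=0\}$. Hence $\alpha=0$ almost everywhere on $\{\rho^+=0\}$ and on $\{\rho^-=0\}$, and these two sets cover almost all of the cylinder.
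\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
A solution can be restricted to a shorter interval, so it is enough to treat a fixed rational $T\le T_*$. Suppose that a subsequence converges to a bounded weak solution $\kappa$. Extracting a further subsequence, we may apply Theorem~\ref{thm:main} and Corollary~\ref{cor:rigid}.

Since $v=\nabla U$ is continuous and $v_0\ne0$ on $\Gamma$, there are a disc $W'\Subset W$ centered on $\Gamma$ and a time $T'\in(0,T)$ such that $v\ne0$ in $[0,T']\times W'$. In this cylinder $\alpha=0$, $\rho^+\rho^-=0$, and $\rho^\pm$ are bounded. We extend $\rho^\pm$ by $\rho_0^\pm$ and $v$ by $0$ for $t<0$. By \eqref{weakGB}, the equations $\partial_t\rho^\pm\pm\dive(\rho^\pm v)=0$ hold in $(-1,T')\times W'$. Let $\chi^\pm$ be the characteristic function of $\{\rho^\pm>0\}$. Letting $\eps\to0$ in \eqref{renorm}, we obtain, for $\varphi\in C_c^\infty(W')$ and almost every $t\in(0,T')$,
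\begin{equation}\label{chi}
\int\varphi\,\chi_t^\pm\,\de x=\int\varphi\,\chi_0^\pm\,\de x\pm\int_0^t\!\!\int\chi^\pm\dive(\varphi v)\,\de x\,\de s.
\end{equation}
In particular, $\chi_t^\pm\wsto\chi_0^\pm$ in $L^\infty(W')$ as $t\to0$ outside a null set.

We choose $\varphi\ge0$, positive at the center of $W'$, and we add the two identities \eqref{chi}. Almost everywhere in $W'$ we have $\chi_t^++\chi_t^-\le1=\chi_0^++\chi_0^-$ and $(\chi^+-\chi^-)\dive v=2\pi(\rho^++\rho^-)$. Hence
\[
0\ge\frac1t\int_0^t\!\!\int\Big((\chi^+-\chi^-)\,\nabla\varphi\cdot v+2\pi\varphi\,(\rho^++\rho^-)\Big)\de x\,\de s.
\]
As $t\to0$, by the continuity of $v$ and the weak-* continuity of $\chi^\pm$ and $\rho^\pm$ at $t=0$, the right-hand side tends to
\[
\int(\chi_0^+-\chi_0^-)\dive(\varphi v_0)\,\de x=2\int_\Gamma\varphi\,\nabla U_0\cdot\nu_\Gamma\,\de\mathcal H^1>0.
\]
This is a contradiction.
\end{proof}

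\begin{proof}[Proof of Remark~\ref{rem:plane}]
Let $R$ be so large that $B_R$ contains the supports of $\rho_0^\pm$. We repeat the proofs with $\Om=B_{3R}$, $w_X=0$, and $\cR^n=0$. The set $\Om$ now serves only to define $\tau_n$ and the volumes in Section~\ref{sec:lemmas}. We have $\dive V=0$. Lemmas~\ref{lem:coer} and~\ref{lem:grad}, the bound on $\|\nabla\phi^n_t\|_{L^2(A)}$, and the identity \eqref{weakN} are not needed, and $U_t=\log|\cdot|*\kappa_t$.

In Lemma~\ref{lem:conf} we take $\varphi(x)=\varphi_1(x/R)$, where $\varphi_1=0$ in $B_1$ and $\varphi_1=1$ outside $B_2$. Then \eqref{moments} holds with $C/R^2$ in place of $C$, where $C$ depends only on $\varphi_1$. Rescaling time, we may take $T_*=cR^2$ with $c>0$ independent of $R$. Since $R$ is arbitrary, every bounded time interval is covered.
\end{proof}

\end{document}
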